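\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lev}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}

\title{Proportional Committees under Arbitrary Incomplete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much proportional representation can be guaranteed in approval-based committee voting when the ballots are only partly known. Each voter is described by an arbitrary family of possible approval sets. The committee must be representative in every completion of the profile, with the required group sizes scaled by a factor $\beta$. We determine the best $\beta$ up to an absolute constant, for every kind of partial vote and every committee size. For the axioms JR and PJR+, it is the \emph{star number} of the partial vote, a parameter known from active learning. For EJR+, it is a harmonic variant of the star number. The star number also determines the best factor for the core, up to a logarithm of the committee size. The guarantees do not depend on the number of voters or candidates. We also give polynomial-time algorithms for JR and EJR+ that attain or nearly attain them.
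\end{abstract}

\section{Introduction}

In approval-based committee voting, $k$ candidates are elected from the approval sets of $n$ voters. When these sets are known, strong forms of proportional representation can always be achieved~\cite{ABC,BP,BGP}. Often they are not known. A voter may have skipped candidates, ranked them without saying which are acceptable, or reported a ballot with errors.

Imber, Israel, Brill, and Kimelfeld~\cite{IIBK} call a committee \emph{necessarily} representative if it is representative in every completion of the available information. Once such a committee is found, no further preferences have to be elicited. They show how to recognize these committees efficiently when the information is given by partial orders. However, there may be none to recognize. This leaves a more basic question: \emph{which information suffices to elect a proportional committee, and how much proportionality is lost when information is missing?}

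We answer this question without restricting the form of the information. A partial vote is any family $\A$ of approval sets. We measure the loss by the least factor $\beta$ such that some committee necessarily represents all groups that are $\beta$ times as large as the axiom usually requires. Two parameters of $\A$ govern this factor.
\begin{itemize}
\item The \emph{star number} $s$ is the largest size of a set $Q$ of candidates such that each member of $Q$ could be the only member that the voter approves.
\item The \emph{harmonic star number} $\kappa_k$ is a weighted version. We take a set $Q$ of at most $k$ candidates. A member counts $1/\ell$ if the voter could approve it while approving only $\ell$ members of $Q$ in total.
\end{itemize}
Table~\ref{tab:main} summarizes the results. The lower bounds hold for each individual partial vote $\A$, so the tight bounds are not merely worst cases over a model. The upper bounds also hold when voters have different kinds of partial votes, with the parameters averaged over the voters.

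\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Axiom & Lower bound & Upper bound & Polynomial time\\
\midrule
JR & $s/2$ [Thm.~\ref{thm:lower}] & $O(s)$ [Thm.~\ref{thm:jr}] & $O(s)$ [Thm.~\ref{thm:jr}]\\
PJR+ & $s/2$ [Thm.~\ref{thm:lower}] & $O(s)$ [Thm.~\ref{thm:core}] & as for EJR+\\
EJR+ & $\kappa_k/2$ [Thm.~\ref{thm:lower}] & $O(\kappa_k)$ [Thm.~\ref{thm:ejr}] & $O(\kappa_k\log\log 4k)$ [Thm.~\ref{thm:alg}]\\
Core & $s/2$ [Thm.~\ref{thm:lower}] & $O(s\log 2k)$ [Thm.~\ref{thm:core}] & ?\\
\bottomrule
\end{tabular}
\caption{The best factor that can be guaranteed necessarily, for partial votes with $s\le k$. If $s>k$, it is $\Theta(k)$ for all four axioms. The algorithms are randomized and use the depth oracle of Section~\ref{sec:models}.}
\label{tab:main}
\end{table}

For example, under partial orders the factor for JR and PJR+ is proportional to the width, while the factor for EJR+ depends on the finer shape of the order. Reporting errors turn out to be asymmetric. If up to $u$ approvals on each ballot may be false, the factor is $O(u+1)$. If one approval on each ballot may be missing, it can be $\Omega(k)$.

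The main difficulty is to pass from a lottery over committees to a single committee. For rankings, one can sample a committee, discard the voters who are satisfied, and recurse on the few who remain~\cite{JMW}. For general partial votes, almost every voter may remain unsatisfied in some completion. We therefore recurse on the star number instead of the number of voters. The key step, Lemma~\ref{lem:shrink}, shows that one sample reduces the star number of what remains by a constant factor in expectation.

\paragraph{Overview.}
After related work (Section~\ref{sec:related}) and preliminaries (Section~\ref{sec:prelim}), Section~\ref{sec:models} introduces the model and the two parameters. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:jr} treats JR and develops the tools that Section~\ref{sec:stronger} applies to the stronger axioms. Section~\ref{sec:discussion} lists what remains open.

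\section{Related Work}\label{sec:related}

\paragraph{Incomplete approval ballots.}
Possible and necessary winners go back to Konczak and Lang~\cite{KL}. Imber et al.~\cite{IIBK} transfer them to approval-based committees and to representation axioms, and study the verification problems. Halpern et al.~\cite{HKP} and Springham et al.~\cite{SEKP} find representative committees by querying voters. In our setting the information is fixed and no queries are allowed.

\paragraph{Stable committees.}
If voters give complete rankings with unknown approval thresholds, necessary JR is the local stability of Aziz et al.~\cite{AEF}. Cheng et al.~\cite{CJMW} show that stable lotteries exist, and Jiang, Munagala, and Wang~\cite{JMW} round them to committees at the loss of a constant factor. The constant was later improved~\cite{CLR,SN}. Song, Nguyen, and Lin~\cite{SNL} obtain analogous guarantees with respect to each voter's $t$-th best committee member, for one value of $t$ at a time. Ebadian et al.~\cite{EKPS} show that the optimal proportional fairness of a single-winner lottery computed from rankings is logarithmic in the number of candidates. These works concern rankings, which have star number one. We use the lottery argument of~\cite{CJMW}, the geometric schedule of~\cite{JMW}, and a fixed point in the spirit of the ordinal Lindahl equilibria of~\cite{SN,SNL}.

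\paragraph{The core.}
Becker, Greger, and Peters~\cite{BGP} prove that the core is nonempty under complete information. The last step of our argument for the core follows their verification of a payment certificate.

\paragraph{Learning theory.}
Hanneke and Yang~\cite{HY} introduced the star number to characterize the label complexity of active learning. We use the version that is centered at the empty set.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be a set of $n$ voters and $C$ a set of at least $k$ candidates. An \emph{approval profile} assigns a set $A(v)\subseteq C$ to each voter $v$. A \emph{committee} is a set $W\subseteq C$ of size $k$. For $\beta>0$, a group $G\subseteq V$ is \emph{$\ell$-large} if $|G|\ge\beta\ell n/k$. It is \emph{cohesive} if its members all approve a common candidate outside $W$. We use the following axioms~\cite{ABC,BP}, whose usual versions have $\beta=1$.
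\begin{itemize}
\item \emph{$\beta$-JR}: every $1$-large cohesive group has a member who approves a candidate in $W$.
\item \emph{$\beta$-PJR+}: for all $\ell\le k$, every $\ell$-large cohesive group $G$ has $|W\cap\bigcup_{v\in G}A(v)|\ge\ell$.
\item \emph{$\beta$-EJR+}: for all $\ell\le k$, every $\ell$-large cohesive group has a member $v$ with $|W\cap A(v)|\ge\ell$.
\item \emph{$\beta$-core}: there is no nonempty $T\subseteq C$ with a $|T|$-large group whose members all have $|T\cap A(v)|>|W\cap A(v)|$.
\end{itemize}
EJR+ implies PJR+, and all of the axioms imply JR. They hold trivially for $\beta>k$. They are preserved when candidates are added to $W$, so it suffices to construct sets of size at most $k$. All constants hidden in asymptotic notation are absolute.

\section{Models of Incompleteness}\label{sec:models}

\paragraph{Partial votes.}
A \emph{partial vote} is a family $\A\subseteq 2^C$ with at least one nonempty member. A \emph{partial profile} assigns a partial vote $\A_v$ to each voter, and a \emph{completion} selects one set $A(v)\in\A_v$ for each voter. A committee \emph{necessarily} satisfies an axiom if it does so in every completion. A \emph{copy} of $\A$ is obtained by renaming the candidates in $\bigcup\A$ injectively.

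The \emph{poset} model of~\cite{IIBK} is a special case. There, a voter has approved, disapproved, and unknown candidates, and may approve any set of unknown candidates that is upward closed in a given partial order. The \emph{three-valued} and \emph{linear} models arise when this order is empty or total, respectively.

\paragraph{Depth.}
The \emph{depth} of a candidate $c$ with respect to a set $X\subseteq C$ is
\[
d(c,X)=\min\{\,|(A\cap X)\setminus\{c\}| : c\in A\in\A\,\},
\]
where $\min\emptyset=\infty$ and $1/\infty=0$. We write $d_v$ for the depth under $\A_v$. Depth is nondecreasing in $X$, and adding one candidate raises it by at most one.

The voters' sets are selected independently. Hence $W$ necessarily satisfies $\beta$-EJR+ if and only if, for all $c\notin W$ and $\ell\le k$, fewer than $\beta\ell n/k$ voters have $d_v(c,W)<\ell$. Necessary $\beta$-JR is the case $\ell=1$. Our algorithms access the votes only through a \emph{depth oracle} that evaluates $d_v$. This takes polynomial time for explicitly listed families. It also does for posets, where a unique minimal approval set contains $c$.

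\paragraph{Star numbers.}
A set $Q$ is a \emph{star} if $d(c,Q)=0$ for all $c\in Q$. We define
\[
s(\A)=\max\{|Q| : Q\text{ is a star}\},
\qquad
\kappa_k(\A)=\max_{|Q|\le k}\ \sum_{c\in Q}\frac{1}{1+d(c,Q)} .
\]

\begin{example}
A voter who approves an unknown prefix of the ranking $a\succ b\succ c$ has $s=1$ and $\kappa_3=1+\frac12+\frac13$. A voter who may approve any subset of $\{a,b,c\}$ has $s=\kappa_3=3$. If all voters are of the second kind and $k=2$, then no committee necessarily satisfies $\beta$-JR for $\beta\le2$, since everyone might approve only the omitted candidate.
\end{example}

Let $\lev=\{1,2,4,\dots,2^{\lfloor\log_2k\rfloor+1}\}$ be the set of \emph{levels}. The largest level exceeds $k$, and $|\lev|\le\log_2k+2$. By considering the least power of two above $d$, we get
\begin{equation}\label{eq:levels}
\frac{1}{2(1+d)}\le\sum_{h\in\lev,\ h>d}\frac1h\le\frac{2}{1+d}
\qquad\text{for } d\in\{0,\dots,k\}\cup\{\infty\}.
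\end{equation}

\begin{lemma}\label{lem:turan}
If $d(c,Q)<h$ for all $c\in Q$, then $|Q|\le 2h\,s(\A)$. Moreover, $\min\{s(\A),k\}\le\kappa_k(\A)\le4s(\A)|\lev|$.
\end{lemma}
\begin{proof}
For each $c\in Q$, choose a set $A_c\in\A$ that contains $c$ and at most $h-1$ other members of $Q$. Join $c$ by an edge to each of these members. The resulting graph has average degree at most $2h-2$. By Tur\'an's theorem it has an independent set of size at least $|Q|/(2h-1)$, and every independent set is a star.

The lower bound on $\kappa_k$ holds because subsets of stars are stars. For the upper bound, let $|Q|\le k$ and $Q_h=\{c\in Q:d(c,Q)<h\}$. By~\eqref{eq:levels} and the first claim, $\sum_{c\in Q}1/(1+d(c,Q))\le2\sum_{h\in\lev}|Q_h|/h\le4s(\A)|\lev|$.
\end{proof}

\section{Limits of Necessary Representation}\label{sec:lower}

We first show that each partial vote, used by all voters, forces a loss proportional to its star numbers.

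\begin{theorem}\label{thm:lower}
Let $\A$ be a partial vote and $k\ge1$. If $\beta<\kappa_k(\A)/2$, then there is a profile of copies of $\A$ in which no committee necessarily satisfies $\beta$-EJR+. If $\beta<\min\{s(\A),k\}/2$, the same holds for $\beta$-JR.
\end{theorem}
\begin{proof}
Let $Q$ attain $\kappa_k(\A)$. We may assume that all its members have finite depth. For $e\in Q$, put $\ell_e=1+d(e,Q)\le k$, and let $A_e\in\A$ attain this depth.

Take $n$ voters, where $n$ is large. For each $e\in Q$, form as many disjoint blocks of $b_e=\lceil\beta\ell_en/k\rceil+k$ voters as possible. The voters of a block share one copy of $e$. Every voter gets a private copy of each element of $\bigcup\A$ for which she has no shared copy. Her partial vote is $\A$ with each element replaced by her copy of it.

The number of shared candidates is at least $\sum_{e\in Q}(n/b_e-1)$. As $n\to\infty$, this tends to $k\kappa_k(\A)/\beta-|Q|>k$. So for large $n$, every committee $W$ omits a shared copy $c$ of some $e\in Q$. At most $k$ voters in the block of $c$ have a private candidate in $W$. The remaining voters of the block form an $\ell_e$-large group. Let each of them approve her copy of $A_e$. Then they all approve $c$. The members of $W$ that any one of them approves are copies of distinct elements of $(A_e\cap Q)\setminus\{e\}$, so there are at most $\ell_e-1$ of them. This violates $\beta$-EJR+.

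For JR, apply the same construction to a star of size $\min\{s(\A),k\}$, where $\ell_e=1$ for all $e$.
\end{proof}

If $s(\A)>k$, the trivial factor $k+1$ is therefore optimal up to a constant. In the upper bounds we thus assume that $s_v:=s(\A_v)\le k$ for every voter. We write
\[
\bar s=\frac1n\sum_{v\in V}s_v,\qquad \bar\kappa=\frac1n\sum_{v\in V}\kappa_k(\A_v).
\]
By Lemma~\ref{lem:turan}, $1\le\bar s\le\bar\kappa$.

\section{Guaranteeing Justified Representation}\label{sec:jr}

We work in a slightly more general setting, which will also cover the stronger axioms. An \emph{agent} $a$ has a partial vote $\A_a$, an integer demand $h_a\ge1$, and a weight $w_a\in(0,1]$. A candidate $c$ is \emph{exposed} to $a$ by a set $X$ if $c\notin X$ and $d_a(c,X)<h_a$. If $c$ is exposed by $X$, then it is exposed by every subset of $X$. For $D,B\subseteq C$, define
\[
\sigma_a(D,B)=\max\{\,|Q| : Q\subseteq D,\text{ each }c\in Q\text{ is exposed to $a$ by }B\cup(Q\setminus\{c\})\,\}.
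\]
Here $B$ stands for the candidates elected so far, and $D$ for those that still have to be dealt with. Note that $\sigma_a(C,\emptyset)=s(\A_a)$ if $h_a=1$, and $\sigma_a(C,\emptyset)\le2h_as(\A_a)$ in general.

We begin with two lemmata. The first is the stable lottery argument of~\cite{CJMW}, with the counting done as in the sampling lemma of G\"artner and Welzl~\cite{GW}.

\begin{lemma}\label{lem:lottery}
Let $U$ be a finite set and $N\ge0$ an integer. For $c\in U$ and $X\subseteq U$, let $g_c(X)\in[0,\Gamma]$, with $g_c(X)=0$ if $c\in X$. Suppose that $\sum_{c\in Q}g_c(Q\setminus\{c\})\le\Psi$ whenever $|Q|\le N+1$. Then there is a lottery over sets $R$ of size at most $N$ with $\E\,g_c(R)\le\Psi/(N+1)$ for all $c\in U$.

Given $\eta>0$ and oracle access to $g$, a randomized algorithm finds such a lottery in time polynomial in $|U|$, $N$, and $\Gamma/\eta$, up to an additive error in $\max_c\E\,g_c(R)$ whose expectation is at most $\eta$.
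\end{lemma}
\begin{proof}
Let $y$ be a distribution on $U$. Draw $c_0,\dots,c_N$ independently from $y$, and let $Q$ be the set of drawn elements. The term $g_{c_i}(\{c_j:j\ne i\})$ is zero if $c_i$ is drawn twice, and equals $g_{c_i}(Q\setminus\{c_i\})$ otherwise. So these $N+1$ terms sum to at most $\Psi$. By symmetry,
\begin{equation}\label{eq:sym}
\E\,g_{c_0}(\{c_1,\dots,c_N\})\le\Psi/(N+1).
\end{equation}
As $y$ was arbitrary, the minimax theorem gives the lottery.

For the algorithm, run multiplicative weights~\cite{FS} on $U$ for $M$ rounds. In round $i$, let $R_i$ consist of $N$ draws from the current distribution $y_i$, and give each $c$ the gain $g_c(R_i)$. The regret bound of that algorithm states that
\[
\max_c\frac1M\sum_ig_c(R_i)\le\frac1M\sum_i\sum_cy_i(c)\,g_c(R_i)+O\Bigl(\Gamma\sqrt{\log|U|/M}\Bigr).
\]
By~\eqref{eq:sym}, the first term on the right has expectation at most $\Psi/(N+1)$. Choose $M$ so that the second term is at most $\eta$, and output the uniform lottery over $R_1,\dots,R_M$.
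\end{proof}

A sample from this lottery may expose many candidates that are individually unlikely to be exposed, and their number is not bounded in terms of $k$. The second lemma shows that they are nevertheless few when measured by $\sigma_a$. The idea is that the candidates left over by independent samples combine into one large feasible set.

\begin{lemma}\label{lem:shrink}
Let $R$ be a random set of candidates and $\delta\in(0,1]$. Suppose that each $c\in D$ is exposed to $a$ by $B\cup R$ with probability at most $\delta$. Then
\[
\E\,\sigma_a(D,B\cup R)\le4\delta\,\sigma_a(D,B).
\]
\end{lemma}
\begin{proof}
Let $r=\lceil1/(2\delta)\rceil$, and let $R_1,\dots,R_r$ be independent copies of $R$. Let $Q_i$ attain $\sigma_a(D,B\cup R_i)$, chosen as a function of $R_i$ alone. Let $Q_i'$ consist of the members of $Q_i$ that are not exposed by $B\cup R_j$ for any $j\ne i$. By independence,
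\[
\E|Q_i'|\ge(1-(r-1)\delta)\,\E|Q_i|\ge\tfrac12\E|Q_i| .
\]
Every member of $Q_i$ is exposed by $B\cup R_i$, so the sets $Q_i'$ are pairwise disjoint. We show that their union $Q$ is feasible in the definition of $\sigma_a(D,B)$.

Let $c\in Q_i'$. Then $c\notin B\cup R_i$, and there is a set $A\in\A_a$ with $c\in A$ and
\[
\bigl|\bigl(A\cap(B\cup R_i\cup Q_i)\bigr)\setminus\{c\}\bigr|<h_a .
\]
In particular, $A$ shows that every candidate in $A\setminus(B\cup R_i)$ is exposed by $B\cup R_i$. No such candidate belongs to $Q_j'$ with $j\ne i$. Hence $A\cap(B\cup Q)\subseteq A\cap(B\cup R_i\cup Q_i)$, and so $c$ is exposed by $B\cup(Q\setminus\{c\})$.

It follows that $\sigma_a(D,B)\ge\E|Q|\ge\frac r2\E|Q_1|\ge\E|Q_1|/(4\delta)$.
\end{proof}

We now alternate the two lemmata with shrinking sample sizes.

\begin{lemma}\label{lem:engine}
Consider agents with sets $D_a\subseteq C$, a set $B\subseteq C$, and a real number $b\in(0,k]$. Let $\Psi=\sum_aw_a\sigma_a(D_a,B)$. There is a set $W\supseteq B$ with $|W\setminus B|\le b$ such that
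\[
\max_{c\in C}\ \sum\{\,w_a : c\in D_a\text{ and $c$ is exposed to $a$ by }W\,\}\le64\Psi/b .
\]
Given a depth oracle, a randomized polynomial-time algorithm finds a set $W\supseteq B$ with $|W\setminus B|\le b$ for which the left side has expectation at most $64\Psi/b+1/k$.
\end{lemma}
\begin{proof}
We proceed in stages $t=0,1,\dots$ with $N_t=\lfloor2^{-t-1}b\rfloor$, and stop after the first stage with $N_t=0$. Each stage updates $B$ and the sets $D_a$. Let $\Psi_t$ be the value of $\sum_aw_a\sigma_a(D_a,B)$ at the start of stage $t$.

In stage $t$, let $g_c(X)$ be the total weight of the agents $a$ for which $c\in D_a$ and $c$ is exposed by $B\cup X$. For any $Q$, the members of $Q\cap D_a$ that are exposed to $a$ by $B$ and the rest of $Q$ form a feasible set for $\sigma_a(D_a,B)$. So Lemma~\ref{lem:lottery} applies with $\Psi_t$ and $N_t$. Let $R$ follow the resulting lottery.

Agent $a$ \emph{marks} $c\in D_a$ if $c$ is exposed to $a$ by $B\cup R$ with probability more than $1/16$. The agents that mark a given candidate weigh at most $16\Psi_t/(N_t+1)$ in total. Remove the marked candidates from each $D_a$, then draw $R$ and add it to $B$. Lemma~\ref{lem:shrink} gives $\E\Psi_{t+1}\le\E\Psi_t/4$.

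Let $W$ be the final set $B$. We have added at most $\sum_tN_t\le b$ candidates. In the last stage $R=\emptyset$, so every exposed candidate still in $D_a$ gets marked. Hence, if $c$ is initially in $D_a$ and is exposed to $a$ by $W$, then $a$ marked $c$ in some stage. The maximum in the statement is therefore at most $\sum_t16\Psi_t/(N_t+1)$. Its expectation is at most
\[
\sum_{t\ge0}16\cdot4^{-t}\Psi\cdot\frac{2^{t+1}}{b}=\frac{64\Psi}{b},
\]
and some outcome is no worse than this.

The procedure never has to evaluate $\sigma_a$. For the algorithm, use the approximate lotteries of Lemma~\ref{lem:lottery} with $\eta=1/(16k|\lev|)$. There are at most $|\lev|$ stages, so the errors add at most $1/k$.
\end{proof}

\begin{theorem}\label{thm:jr}
Every partial profile has a committee that necessarily satisfies $\beta$-JR for all $\beta>64\bar s$. Given a depth oracle, a committee that necessarily satisfies $O(\bar s)$-JR can be found in polynomial time with high probability.
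\end{theorem}
\begin{proof}
Turn each voter into an agent with demand and weight $1$. Apply Lemma~\ref{lem:engine} with $D_a=C$, $B=\emptyset$, and $b=k$, so that $\Psi=n\bar s$. For every $c\notin W$, at most $64\bar sn/k$ voters have $d_v(c,W)=0$.

By Markov's inequality, the algorithm achieves a bound of $130\bar sn/k$ with probability at least $1/2$. The achieved bound can be computed with the oracle, so we repeat the algorithm and keep the best result.
\end{proof}

\section{Stronger Representation Axioms}\label{sec:stronger}

For the stronger axioms we replace each voter $v$ by the \emph{level agents} $(v,h)$ for $h\in\lev$. Agent $(v,h)$ has vote $\A_v$, demand $h$, and weight $1/h$. By Lemma~\ref{lem:turan},
\begin{equation}\label{eq:agent}
\tfrac1h\,\sigma_{(v,h)}(C,\emptyset)\le2s_v .
\end{equation}

\subsection{EJR+}

Applying Lemma~\ref{lem:engine} directly to the level agents would give the factor $O(\bar s\log2k)$, which can be much larger than $\bar\kappa$. To obtain $\bar\kappa$, we first run one stage for all levels together. Its failure probability has to decrease with the level. We achieve this by sampling candidates independently and using the following inequality. Its proof is a tensorization argument of a familiar kind~\cite{Mau}.

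For $x\in[0,1]^C$, let $R_x$ contain each candidate $c$ independently with probability $x_c$.

\begin{lemma}\label{lem:tail}
Let $f\colon2^C\to\mathbb R$ satisfy $f(X)\le f(X\cup\{c\})\le f(X)+1$ for all $X$ and $c$. Then $\E\,2^{-f(R_x)}\le2^{-\E f(R_{x/2})}$.
\end{lemma}
\begin{proof}
We use induction on $|C|$, the case $C=\emptyset$ being trivial. Fix $c\in C$. For $X\subseteq C\setminus\{c\}$, put $\Delta=f(X\cup\{c\})-f(X)\in[0,1]$ and $\bar f(X)=f(X)+x_c\Delta/2$. Since $2^{-\Delta}\le1-\Delta/2$,
\[
(1-x_c)2^{-f(X)}+x_c2^{-f(X\cup\{c\})}\le2^{-f(X)}(1-x_c\Delta/2)\le2^{-\bar f(X)} .
\]
The function $\bar f$ is a convex combination of $f(\cdot)$ and $f(\cdot\cup\{c\})$, so it satisfies the hypothesis on $C\setminus\{c\}$. Its mean under $R_{x/2}\setminus\{c\}$ is $\E f(R_{x/2})$. The claim follows by applying the induction hypothesis to $\bar f$.
\end{proof}

\begin{theorem}\label{thm:ejr}
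Every partial profile has a committee $W$ such that
\begin{equation}\label{eq:pav}
\sum_{v\in V}\frac{1}{1+d_v(c,W)}=O(\bar\kappa n/k)\qquad\text{for all }c\notin W .
\end{equation}
In particular, $W$ necessarily satisfies $O(\bar\kappa)$-EJR+.
\end{theorem}
\begin{proof}
Each voter with $d_v(c,W)<\ell$ contributes at least $1/\ell$ to the sum, so~\eqref{eq:pav} implies the second claim. Put $K=\bar\kappa n$. By~\eqref{eq:levels}, it suffices to find a set $W$ of size at most $k$ that exposes each candidate to level agents of total weight $O(K/k)$.

We start by choosing the sampling probabilities. Let $\lambda=17K/k$ and
\[
\Lambda_c(x)=\sum_{v\in V}\E\frac{1}{1+d_v(c,R_{x/2})} .
\]
This is continuous in $x$. By Brouwer's theorem, the map that sends each $x_c$ to the projection of $x_c+\Lambda_c(x)-\lambda$ onto $[0,1]$ has a fixed point $x$. At this point, $\Lambda_c(x)\le\lambda$ if $x_c<1$, and $\Lambda_c(x)\ge\lambda$ if $x_c>0$.

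Next, we bound $|x|=\sum_cx_c$. Splitting a set $X$ into parts of size at most $k$ can only decrease depths. Hence $\sum_{c\in X}1/(1+d_v(c,X))\le\kappa_k(\A_v)(1+|X|/k)$. Since $d_v(c,X)$ does not depend on whether $c\in X$,
\[
\lambda|x|\le\sum_cx_c\Lambda_c(x)
=2\sum_{v\in V}\E\sum_{c\in R_{x/2}}\frac{1}{1+d_v(c,R_{x/2})}
\le2K\Bigl(1+\frac{|x|}{2k}\Bigr).
\]
This gives $|x|\le k/8$.

Now let $r_v(c)=\E\,d_v(c,R_{x/2})$ and $D_{(v,h)}=\{c:r_v(c)\ge2h\}$. Let $c\in D_{(v,h)}$. If $r_v(c)=\infty$, then $c$ is never exposed to $(v,h)$. Otherwise, Lemma~\ref{lem:tail} and Markov's inequality give
\[
\Pr[d_v(c,R_x)\le h-1]\le2^{h-1-r_v(c)}\le2^{-h-1}.
\]
By Lemma~\ref{lem:shrink} and~\eqref{eq:agent}, the quantity $\Psi=\sum_{v,h}\frac1h\sigma_{(v,h)}(D_{(v,h)},R_x)$ satisfies
\[
\E\Psi\le\sum_{v\in V}\sum_{h\in\lev}4\cdot2^{-h-1}\cdot2s_v\le4n\bar s\le4K .
\]
We have $\Pr[|R_x|>k/2]\le1/4$ and $\Pr[\Psi>8K]\le1/2$. So some outcome $B$ of positive probability has $|B|\le k/2$ and $\Psi\le8K$. It contains every $c$ with $x_c=1$. Let $W$ be the set given by Lemma~\ref{lem:engine} for these sets $D_{(v,h)}$, this $B$, and $b=k/2$.

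Finally, let $c\notin W$, so that $\Lambda_c(x)\le\lambda$. The agents with $c\in D_{(v,h)}$ to which $c$ is exposed weigh at most $1024K/k$. The remaining agents of voter $v$ have $h>r_v(c)/2$, and hence $h\ge(1+r_v(c))/3$. They weigh at most $6/(1+r_v(c))$ in total. By Jensen's inequality, the sum of these bounds over all voters is at most $6\Lambda_c(x)\le102K/k$.
\end{proof}

The fixed point is the only step that is not algorithmic. It can be replaced by a lottery at a small cost.

\begin{theorem}\label{thm:alg}
Given a depth oracle, a committee that necessarily satisfies $O(\bar\kappa\log\log4k)$-EJR+ can be found in polynomial time with high probability.
\end{theorem}
\begin{proof}
Let $K=\bar\kappa n$, $J=\lceil\log_2|\lev|\rceil$, and $N=\lfloor k/(2J)\rfloor$. Then $N+1\le k$. Let $g_c(X)$ be the weight of the level agents to which $c$ is exposed by $X$. By~\eqref{eq:levels}, $\sum_{c\in Q}g_c(Q\setminus\{c\})\le2K$ whenever $|Q|\le k$. Compute a lottery by Lemma~\ref{lem:lottery} with $\eta=1/k$.

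Let $D_a$ consist of the candidates that this lottery exposes to $a$ with probability at most $1/2$. The maximum over $c$ of the weight of the agents with $c\notin D_a$ has expectation at most $2(2K/(N+1)+\eta)=O(JK/k)$.

Let $B$ be the union of $J$ independent draws, so $|B|\le k/2$. Each $c\in D_a$ is exposed to $a$ by $B$ with probability at most $2^{-J}\le1/|\lev|$. By Lemma~\ref{lem:shrink} and~\eqref{eq:agent}, $\E\sum_aw_a\sigma_a(D_a,B)\le8n\bar s\le8K$. Run the algorithm of Lemma~\ref{lem:engine} with $b=k/2$. For its output $W$, we get $\E\max_cg_c(W)=O(JK/k)$. We conclude by~\eqref{eq:levels} and repetition, as in Theorem~\ref{thm:jr}.
\end{proof}

\subsection{PJR+ and the Core}

For these two axioms, we must prevent one elected candidate from accounting for too many voters. We therefore give each agent $a$ its own subset $B_a\subseteq W$. Agent $a$ is \emph{charged} to $c$ if $c\in B_a$, or if $c\notin W$ and $c$ is exposed to $a$ by $B_a$.

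\begin{lemma}\label{lem:capacity}
Let $\Psi=\sum_aw_a\sigma_a(C,\emptyset)$. There are a set $W$ of size at most $k$ and subsets $B_a\subseteq W$ such that, for every candidate, the agents charged to it weigh $O(\Psi/k+1)$ in total.
\end{lemma}
\begin{proof}
Start with $W=B_a=\emptyset$ and $D_a=C$. Stage $t=0,1,\dots$ uses
\[
N_t=\lfloor2^{-t}k/66\rfloor,\qquad\lambda_t=32\cdot4^{-t}\Psi/(N_t+1).
\]
We stop after the first stage with $N_t=0$. At the start of stage $t$ we maintain $D_a\cap W=\emptyset$ and $\sum_aw_a\sigma_a(D_a,B_a)\le4^{-t}\Psi$.

Let $U$ be the set of pairs $(c,S)$ in which $c\notin W$ and $S$ is a set of agents of weight at most $\lambda_t+1$. For $X\subseteq U$, let $R(X)$ be the set of candidates that occur in $X$. Let $X_a$ be the set of candidates that occur in exactly one pair of $X$, and whose pair includes $a$. Define $g_{(c,S)}(X)$ as the weight of the agents $a\in S$ for which $c\in D_a\setminus R(X)$ and $c$ is exposed by $B_a\cup X_a$.

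Fix $Q\subseteq U$ and an agent $a$. Consider the pairs $(c,S)\in Q$ for which $a$ is counted in $g_{(c,S)}(Q\setminus\{(c,S)\})$. Each of their candidates occurs only once in $Q$, in a pair that includes $a$. So each of these candidates is exposed to $a$ by $B_a$ together with the others, and there are at most $\sigma_a(D_a,B_a)$ of them. Lemma~\ref{lem:lottery} thus gives a random set $X$ of at most $N_t$ pairs with $\E\,g_{(c,S)}(X)\le\lambda_t/32$ for all $(c,S)\in U$.

Agent $a$ marks $c\in D_a$ if, with probability more than $1/32$, we have $c\notin R(X)$ and $c$ is exposed to $a$ by $B_a\cup X_a$. The agents that mark $c$ weigh at most $\lambda_t$. Otherwise, some set $S$ of them has weight in $(\lambda_t,\lambda_t+1]$, and then $\E\,g_{(c,S)}(X)>\lambda_t/32$.

Let $F=\{c:\Pr[c\in R(X)]>1/32\}$, so $|F|\le32N_t$. Remove $F$ and the candidates marked by $a$ from $D_a$. Every candidate left in $D_a$ is exposed to $a$ by $B_a\cup X_a$ with probability at most $1/16$. By Lemma~\ref{lem:shrink}, some outcome $X$ has $\sum_aw_a\sigma_a(D_a,B_a\cup X_a)\le4^{-t-1}\Psi$. For this outcome, add $F\cup R(X)$ to $W$, add $X_a$ to $B_a$, and remove $R(X)$ from $D_a$. This restores the invariant.

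In the end, $|W|\le\sum_t33N_t\le k$. A member of $W$ enters the sets $B_a$ in at most one stage $t$, and does so for agents of weight at most $\lambda_t+1$. In the last stage $X=\emptyset$. So an agent that is charged to a candidate outside $W$ has marked it in some stage. Both weights are at most $1+\sum_t\lambda_t=O(\Psi/k+1)$.
\end{proof}

\begin{theorem}\label{thm:core}
Every partial profile has a committee that necessarily satisfies $O(\bar s)$-PJR+, and a committee that is necessarily in the $O(\bar s\log2k)$-core.
\end{theorem}
\begin{proof}
Replicating all voters equally often preserves $\bar s$ and every violation, so we may assume $n\ge k$.

For PJR+, apply Lemma~\ref{lem:capacity} with one agent of demand and weight $1$ per voter. At most $\lambda=O(\bar sn/k)$ voters are charged to each candidate. Fix a completion and a group $G$ whose members all approve $c\notin W$. Suppose that they jointly approve at most $\ell-1$ members of $W$. A voter $v\in G$ with $A(v)\cap B_v=\emptyset$ is charged to $c$. Every other voter in $G$ is charged to one of those members of $W$. Hence $|G|\le\ell\lambda$.

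For the core, apply Lemma~\ref{lem:capacity} to the level agents. Let $p_v(c)$ be the weight of the agents of $v$ that are charged to $c$. By~\eqref{eq:agent}, $\sum_vp_v(c)\le\lambda$ for every $c$, where now $\lambda=O(\bar s|\lev|n/k)$. Let $A\in\A_v$ and $|A\cap T|>|A\cap W|$. We show that $\sum_{c\in T}p_v(c)\ge1/2$.

Let $h$ be the least level with $|A\cap B_{(v,h)}|<h$. It exists because the largest level exceeds $k$. Agent $(v,h)$ is charged to every $c\in A\setminus W$, so these candidates have $p_v(c)\ge1/h$. If $h=1$ we are done, since $T$ contains one of them. Otherwise, $A\cap B_{(v,h/2)}$ has at least $h/2$ members, and they also have $p_v(c)\ge1/h$. If $T$ omits $j$ of them, then it contains more than $j$ candidates of $A\setminus W$. So $T$ contains at least $h/2$ candidates with $p_v(c)\ge1/h$, as required.

Summing over a group $G$ whose members all prefer $T$ in some completion gives $|G|\le2\lambda|T|$.
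\end{proof}

\subsection{The Characterization}

For an axiom $\mathrm X$, let $\beta_{\mathrm X}(\A,k)$ be the infimum of all $\beta$ such that every profile of copies of $\A$ has a committee that necessarily satisfies $\beta$-$\mathrm X$. The main result now follows.

\begin{theorem}\label{thm:main}
For every partial vote $\A$ and every $k\ge1$, with $s=\min\{s(\A),k\}$,
\[
\beta_{\mathrm{JR}}(\A,k)=\Theta(s),\qquad
\beta_{\mathrm{PJR+}}(\A,k)=\Theta(s),\qquad
\beta_{\mathrm{EJR+}}(\A,k)=\Theta(\kappa_k(\A)),
\]
and $s/2\le\beta_{\mathrm{core}}(\A,k)=O(s\log2k)$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:lower} gives the lower bounds, since PJR+ and the core imply JR. If $s(\A)\le k$, Theorems~\ref{thm:jr}, \ref{thm:ejr}, and~\ref{thm:core} give the upper bounds. Otherwise $s=\kappa_k(\A)=k$, and every $\beta>k$ is achievable.
\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{lcc}
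\toprule
Partial vote & JR, PJR+ & EJR+\\
\midrule
Three-valued, $u$ unknown candidates & $u$ & $u$\\
Linear, $u$ unknown candidates & $1$ & $\log2u$\\
Poset of $u$ disjoint chains of length $k$ & $u$ & $u\log(2k/u)$\\
Poset of $k$ stacked antichains of size $u$ & $u$ & $u+\log k$\\
List $L$, $|L|>u$, with up to $u$ false approvals & $u$ & $u$\\
List $L$, $|C\setminus L|\ge k$, with up to one missing approval & $k$ & $k$\\
\bottomrule
\end{tabular}
\caption{Optimal factors up to constants, for $1\le u\le k$.}
\label{tab:models}
\end{table}

Table~\ref{tab:models} evaluates the theorem in several models. The entries are obtained as follows.

In a poset with at least one unknown candidate, the star number is the width of the order. The surely approved candidates contribute at most $1$ to $\kappa_k$. The $j$-th member of $Q$ on a chain contributes at most $1/j$, with equality if $Q$ contains no other candidate above it and no surely approved candidate. This gives the first three rows.

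For stacked antichains, one antichain and one chain give the lower bound. For the upper bound, suppose $Q$ has $q_j$ members in layer $j$ and $n_j$ members in the layers above it. Then layer $j$ contributes $q_j/(1+n_j)$. The layers with $n_j<u$ contribute less than $2u$ in total. Every other layer contributes at most $2\ln(1+q_j/n_j)$, and these terms telescope to at most $2\ln k$.

With false approvals, $d(c,Q)=\max\{0,|Q|-1-u\}$ for $c\in Q\subseteq L$, so $s=u+1$ and $\kappa_k=\min\{u+1,k\}$. With a missing approval, $C\setminus L$ is a star.

\section{Discussion}\label{sec:discussion}

We have determined, up to absolute constants, how well JR, PJR+, and EJR+ can be guaranteed under any form of incomplete approval information. What matters is not the number of completions, but how many candidates could separately be a voter's only approved candidate among them. This also suggests a goal for elicitation. For EJR+, for example, it suffices to ask questions until every star number is at most $k$ and the average harmonic star number is small.

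Several questions remain. For the core, our bounds differ by a factor of order $\log k$, and we do not know the exact order for a general partial vote. Our algorithm for EJR+ loses a factor of order $\log\log k$, and Theorem~\ref{thm:core} is not algorithmic. Finally, we have not optimized the constants. For complete ballots, and for JR with rankings, the specialized results~\cite{ABC,BP,BGP,JMW,CLR,SN} give better ones.

\end{document}
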